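\documentclass{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Endo}{[\cat{C},\cat{C}]_\dagger}
\newcommand{\frobside}[1]{%
  \begin{tikzpicture}[baseline=(current bounding box.center),xscale=#1,yscale=.6]
    \draw (0,0) -- (0,1) -- (.5,1.5) -- (1.5,.5) -- (2,1) -- (2,2);
    \draw (.5,1.5) -- (.5,2) (1.5,.5) -- (1.5,0);
    \fill (.5,1.5) circle (.1) (1.5,.5) circle (.1);
  \end{tikzpicture}}

\begin{document}
\title{Strong Frobenius Monads by Unitary Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

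\begin{abstract}
  We give a short proof of the theorem of Heunen and Karvonen that strong Frobenius monads on a monoidal dagger category are equivalent to Frobenius monoids in it. The canonical map $A \otimes T(I) \to T(A)$ is unitary by hypothesis, and three short calculations show that it preserves strength, unit, and multiplication. Conjugating by it then transfers the monad laws and the Frobenius law to $T(I)$ in a single step. The proof uses no comonads, no adjunction between monoids and monads, and no theory of Frobenius monoids. It also covers the special and commutative cases.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Monads} describe the side effects of programs~\cite{moggi}. Among the simplest is the \emph{writer monad} $- \otimes B$, which lets a program emit a value in a monoid $B$ along with its result.

Reversible and quantum programs can also be run backwards. They are modeled in \emph{dagger categories}, where every morphism has a reverse. Heunen and Karvonen~\cite{hk:reversible} argue that the monads suited to this setting are those whose multiplication and reversed multiplication obey the \emph{Frobenius law}:
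\[
  \frobside{.6} \quad = \quad \frobside{-.6}
\]
They prove that such a monad is a writer monad as soon as it has a unitary strength. More precisely, $B \mapsto - \otimes B$ and $T \mapsto T(I)$ form an equivalence between Frobenius monoids and strong Frobenius monads~\cite[Theorem~4.9]{hk:reversible}.

Their proof cites an adjunction between monoids and strong monads, with counit $\theta \colon - \otimes T(I) \to T$, and adds three lemmas. The first derives the Frobenius law for $T(I)$ from a commutative diagram with 23 regions. The second shows that $\theta$ is a morphism of comonads. The third inverts any morphism of Frobenius monoids that preserves both the monoid and the comonoid structure.

This article proves the same theorem without any of those four ingredients. The map $\theta$ is a composite of two unitaries, and we use this fact before checking any law for $T(I)$:
\begin{itemize}
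  \item Section~\ref{sec:monoids} considers objects with a multiplication and a unit on which no laws are imposed. Conjugation by a unitary preserves whichever of the monoid and Frobenius laws happen to hold.
  \item Section~\ref{sec:monads} shows that $\theta$ conjugates the operations of $T$ into those of $- \otimes T(I)$. Hence the latter is a Frobenius monad, which says exactly that $T(I)$ is a Frobenius monoid, and $\theta$ is the required isomorphism.
\end{itemize}

The journal version~\cite{hk:dagger} and Karvonen's thesis~\cite[Section~6.5]{karvonen} retain the original lemmas. (The thesis calls this its official approach; we claim no priority over any informal alternative indicated there.) The commutative case goes back to Pavlovic~\cite{pavlovic}. Without daggers, the map $\theta$ and the fact that it is a morphism of strong monads are known from Wolff~\cite{wolff} and from Berger and Ratkovic~\cite[Section~1]{bergerratkovic}. The latter deduce that monoids in a closed symmetric monoidal category are equivalent to monads with invertible strength. They first obtain the monoid laws for $T(I)$ from an enriched endomorphism object, a step that conjugation makes unnecessary. Recovering a functor with invertible strength from its value at $I$ is also the idea behind a standard proof of strictification~\cite{joyalstreet}, \cite[Section~2.8]{egno}. Thus the identities in Lemma~\ref{lem:theta} are not new. Our contribution is to show that, once unitarity is used at the start, they are all the calculation the theorem needs. We assume none of the results just mentioned.

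\section{Dagger categories}\label{sec:dagger}

We adopt the conventions of~\cite{hk:reversible}.

\begin{definition}
  In a \emph{dagger category}, each $f \colon A \to B$ comes with a morphism $f^\dagger \colon B \to A$, subject to $\id^\dagger = \id$, $(g \circ f)^\dagger = f^\dagger \circ g^\dagger$, and $f^{\dagger\dagger} = f$. We call $f$ \emph{unitary} if $f^\dagger$ is inverse to it. \emph{Dagger functors} are those with $F(f^\dagger) = F(f)^\dagger$.

  A \emph{monoidal dagger category} also has a monoidal structure for which $(f \otimes g)^\dagger = f^\dagger \otimes g^\dagger$ and the coherence isomorphisms
  \[
    \alpha \colon A \otimes (X \otimes Y) \to (A \otimes X) \otimes Y, \qquad
    \lambda \colon I \otimes A \to A, \qquad
    \rho \colon A \otimes I \to A
  \]
  are unitary. In the \emph{symmetric} case the symmetry $\sigma$ must be unitary too.
\end{definition}

Composites, tensor products, and images under dagger functors of unitaries are unitary. The only outside result we use is Mac Lane's coherence theorem~\cite[VII.2]{maclane}: any two formal composites of coherence isomorphisms between the same bracketings agree. In particular,
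\begin{equation}\label{eq:coherence}
  \rho_{A \otimes X} \circ \alpha = \id_A \otimes \rho_X, \qquad
  (\rho_A \otimes \id_X) \circ \alpha = \id_A \otimes \lambda_X.
\end{equation}

\begin{example}\label{ex:endo}
  The dagger endofunctors of a dagger category $\cat{C}$ and their natural transformations form a strict monoidal dagger category $\Endo$. Daggers are taken componentwise, $G \otimes F = G \circ F$, and $(\gamma \otimes \beta)_A = G'(\beta_A) \circ \gamma_{F(A)}$ for $\beta \colon F \to F'$ and $\gamma \colon G \to G'$. The equation $(\gamma \otimes \beta)^\dagger = \gamma^\dagger \otimes \beta^\dagger$ holds because $G'$ preserves daggers and $\gamma^\dagger$ is natural.
\end{example}

\section{Frobenius monoids}\label{sec:monoids}

We will need to speak of the operations of a monoid before knowing that they satisfy its laws.

\begin{definition}\label{def:magma}
  A \emph{pointed magma} in a monoidal dagger category is an object $B$ with arbitrary morphisms $m \colon B \otimes B \to B$ and $e \colon I \to B$. A \emph{homomorphism} $f \colon B \to B'$ satisfies $f \circ m = m' \circ (f \otimes f)$ and $f \circ e = e'$. A pointed magma is a \emph{Frobenius monoid} when it obeys the monoid laws and the Frobenius law:
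  \begin{gather}
    m \circ (m \otimes \id) \circ \alpha = m \circ (\id \otimes m), \quad
    m \circ (e \otimes \id) = \lambda, \quad
    m \circ (\id \otimes e) = \rho, \label{eq:monoid} \\
    (m \otimes \id) \circ \alpha \circ (\id \otimes m^\dagger)
    = (\id \otimes m) \circ \alpha^\dagger \circ (m^\dagger \otimes \id). \label{eq:frobenius}
  \end{gather}
  We call it \emph{special} if moreover $m \circ m^\dagger = \id$.
\end{definition}

\begin{lemma}\label{lem:conjugation}
  Let $u \colon B \to B'$ be a unitary homomorphism of pointed magmas. Then $B$ is a (special) Frobenius monoid if and only if $B'$ is.
\end{lemma}
\begin{proof}
  Substitute $m = u^\dagger \circ m' \circ (u \otimes u)$ and $e = u^\dagger \circ e'$ into any of the laws. The inner copies of $u$ and $u^\dagger$ cancel, by naturality of the coherence isomorphisms. What remains is the same law for $B'$, with both sides composed with the same unitaries. For instance, the left side of~\eqref{eq:frobenius} becomes
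  \[
    (u \otimes u)^\dagger \circ (m' \otimes \id) \circ \alpha \circ (\id \otimes m'^\dagger) \circ (u \otimes u),
  \]
  and the right side becomes the dagger of this.
\end{proof}

\section{Frobenius monads}\label{sec:monads}

Fix a monoidal dagger category $\cat{C}$. A pointed magma in $\Endo$ is a dagger functor $T$ with natural transformations $\mu \colon T^2 \to T$ and $\eta \colon \id \to T$. For these, \eqref{eq:monoid} gives the monad laws, and~\eqref{eq:frobenius} reads $\mu_{T(A)} \circ T(\mu_A^\dagger) = T(\mu_A) \circ \mu_{T(A)}^\dagger$.

\begin{definition}
  A \emph{strength} for $(T,\mu,\eta)$ is a natural transformation with components $\st_{A,X} \colon A \otimes T(X) \to T(A \otimes X)$ such that
  \begin{align}
    T(\lambda_X) \circ \st_{I,X} &= \lambda_{T(X)}, \tag{S1}\label{S1} \\
    \st_{A \otimes X,Y} \circ \alpha &= T(\alpha) \circ \st_{A,X \otimes Y} \circ (\id \otimes \st_{X,Y}), \tag{S2}\label{S2} \\
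    \st_{A,X} \circ (\id \otimes \eta_X) &= \eta_{A \otimes X}, \tag{S3}\label{S3} \\
    \st_{A,X} \circ (\id \otimes \mu_X) &= \mu_{A \otimes X} \circ T(\st_{A,X}) \circ \st_{A,T(X)}. \tag{S4}\label{S4}
  \end{align}
  A \emph{(special) Frobenius monad} is a (special) Frobenius monoid in $\Endo$. It is a \emph{strong Frobenius monad} when equipped with a unitary strength. \emph{Morphisms} of strong Frobenius monads are homomorphisms $\beta$ that preserve strength, in the sense that $\beta \circ \st = \st \circ (\id \otimes \beta)$.
\end{definition}

Every pointed magma $(B,m,e)$ in $\cat{C}$ gives a pointed magma $W_B = - \otimes B$ in $\Endo$, with
\[
  \mu_A = (\id_A \otimes m) \circ \alpha^{-1}, \qquad
  \eta_A = (\id_A \otimes e) \circ \rho^{-1}.
\]
Every morphism $f \colon B \to B'$ gives a natural transformation $W_f \colon W_B \to W_{B'}$ with components $\id_A \otimes f$. The following lemma is the easy half of the theorem; compare~\cite[Example~4.2]{hk:reversible}.

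\begin{lemma}\label{lem:writer}
  Let $B$ and $B'$ be pointed magmas in $\cat{C}$, and $f \colon B \to B'$ any morphism.
  \begin{enumerate}
    \item[(a)] The associator $\alpha$ is a unitary strength for $W_B$, and $W_f$ preserves it.
    \item[(b)] $W_B$ is a (special) Frobenius monad if and only if $B$ is a (special) Frobenius monoid.
    \item[(c)] $W_f$ is a homomorphism if and only if $f$ is.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Axioms~\eqref{S1} and~\eqref{S2} are instances of coherence, and $W_f$ preserves $\alpha$ by naturality. For the rest we suppress coherence isomorphisms, which does not affect daggers because they are unitary. Both sides of~\eqref{S3} are then $\id \otimes \id \otimes e$, and both sides of~\eqref{S4} are $\id \otimes \id \otimes m$. This proves~(a). Next,
  \begin{align*}
    W_B(\mu_A) &= \id_A \otimes m \otimes \id_B, & \mu_{W_B(A)} &= \id_A \otimes \id_B \otimes m, \\
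    W_B(\eta_A) &= \id_A \otimes e \otimes \id_B, & \eta_{W_B(A)} &= \id_A \otimes \id_B \otimes e.
  \end{align*}
  So the laws for $W_B$ at $A$ are the laws for $B$ tensored with $\id_A$. Likewise, the homomorphism equations for $W_f$ at $A$ are those for $f$ tensored with $\id_A$. This gives the `if' parts of (b) and~(c), and $A = I$ gives the converses.
\end{proof}

In the other direction, let $T$ be a strong Frobenius monad. Define a natural transformation $\theta = \theta^T$, and make $B = T(I)$ a pointed magma, by
\[
  \theta_A = T(\rho_A) \circ \st_{A,I} \colon A \otimes B \to T(A), \qquad
  m = \mu_I \circ \theta_B, \qquad
  e = \eta_I.
\]

\begin{lemma}\label{lem:theta}
  The transformation $\theta \colon W_{T(I)} \to T$ is a unitary homomorphism that preserves strength.
\end{lemma}
\begin{proof}
  It is unitary because $\st$ and $\rho$ are, and $T$ is a dagger functor. It preserves strength by~\eqref{S2} and~\eqref{eq:coherence}, followed by naturality of $\st$:
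  \begin{align*}
    \theta_{A \otimes X} \circ \alpha
    &= T(\id \otimes \rho_X) \circ \st_{A,X \otimes I} \circ (\id \otimes \st_{X,I}) \\
    &= \st_{A,X} \circ (\id \otimes \theta_X).
  \end{align*}
  It preserves units by~\eqref{S3} and naturality of $\eta$:
  \[
    \theta_A \circ (\id \otimes e) = T(\rho_A) \circ \eta_{A \otimes I} = \eta_A \circ \rho_A.
  \]
  It preserves multiplication by~\eqref{S4}, naturality of $\mu$, and the first calculation:
  \begin{align*}
    \theta_A \circ (\id \otimes m)
    &= T(\rho_A) \circ \mu_{A \otimes I} \circ T(\st_{A,I}) \circ \st_{A,B} \circ (\id \otimes \theta_B) \\
    &= \mu_A \circ T(\theta_A) \circ \st_{A,B} \circ (\id \otimes \theta_B) \\
    &= \mu_A \circ T(\theta_A) \circ \theta_{A \otimes B} \circ \alpha. \qedhere
  \end{align*}
\end{proof}

We can now prove the theorem of Heunen and Karvonen.

\begin{theorem}\label{thm:main}
  For any monoidal dagger category $\cat{C}$, the assignments $B \mapsto W_B$ and $T \mapsto T(I)$ form an equivalence between the category of Frobenius monoids in $\cat{C}$ with their homomorphisms and the category of strong Frobenius monads on $\cat{C}$. It is witnessed by the natural unitaries $\theta \colon W_{T(I)} \to T$ and $\lambda \colon W_B(I) \to B$.
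\end{theorem}
\begin{proof}
  Lemma~\ref{lem:writer} makes $B \mapsto W_B$ a functor between these categories.

  Let $T$ be a strong Frobenius monad. By Lemma~\ref{lem:theta}, we may apply Lemma~\ref{lem:conjugation} to $\theta$ in $\Endo$, so $W_{T(I)}$ is a Frobenius monad. Hence $T(I)$ is a Frobenius monoid by Lemma~\ref{lem:writer}(b), and $\theta$ is an isomorphism of strong Frobenius monads.

  A morphism $\beta \colon S \to T$ is natural and preserves strength, so
  \[
    \beta_A \circ \theta^S_A
    = T(\rho_A) \circ \beta_{A \otimes I} \circ \st_{A,I}
    = \theta^T_A \circ (\id_A \otimes \beta_I).
  \]
  Thus $W_{\beta_I} = (\theta^T)^{-1} \circ \beta \circ \theta^S$ is a homomorphism, and so is $\beta_I$ by Lemma~\ref{lem:writer}(c). Therefore $T \mapsto T(I)$ is a functor, and the displayed equation says that $\theta^T$ is natural in $T$.

  Finally, for $T = W_B$ we have $\theta_A = (\rho_A \otimes \id_B) \circ \alpha = \id_A \otimes \lambda_B$ by~\eqref{eq:coherence}. So $W_{\lambda_B}$ is a homomorphism, and by Lemma~\ref{lem:writer}(c) the natural unitary $\lambda_B \colon W_B(I) \to B$ is an isomorphism of monoids.
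\end{proof}

The two refinements in~\cite{hk:reversible} follow in the same way. When $\cat{C}$ is symmetric, put $\st' = T(\sigma) \circ \st \circ \sigma \colon T(A) \otimes X \to T(A \otimes X)$. Recall that $T$ is \emph{commutative} if
\begin{equation}\label{eq:commutative}
  \mu \circ T(\st') \circ \st = \mu \circ T(\st) \circ \st' \colon T(A) \otimes T(X) \to T(A \otimes X),
\end{equation}
and that a monoid is \emph{commutative} if $m = m \circ \sigma$.

\begin{corollary}
  The equivalence restricts to special Frobenius monoids and monads. When $\cat{C}$ is symmetric, it also restricts to commutative ones.
\end{corollary}
\begin{proof}
  The special case is part of Lemmas~\ref{lem:conjugation} and~\ref{lem:writer}(b). For the commutative case, $\theta$ is invertible and preserves $\mu$, $\st$, and hence $\st'$, so it suffices to consider $T = W_B$. Suppressing brackets, both sides of~\eqref{eq:commutative} then begin with the isomorphism $\id_A \otimes \sigma_{B,X} \otimes \id_B$. The left side continues with $\id_{A \otimes X} \otimes m$, and the right side with $\id_{A \otimes X} \otimes (m \circ \sigma)$. These agree for all $A$ and $X$ exactly when $m = m \circ \sigma$.
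\end{proof}

The hypothesis that the strength is unitary cannot simply be dropped. The example offered for this in~\cite[Example~4.10]{hk:reversible} is a writer monad, whose canonical strength is unitary, so we give a different one.

\begin{example}
  Under pointwise multiplication, $\mathbb{C}^2$ is a Frobenius monoid in finite-dimensional Hilbert spaces with their tensor product. So $T = - \otimes \mathbb{C}^2$ is a Frobenius monad, a property that refers to no monoidal structure on the category. Now take the orthogonal sum $\oplus$, with unit $0$, as the monoidal structure instead. It is a coproduct, with coprojections $\kappa_1$ and $\kappa_2$. As is well known, this gives every monad the strength $[T(\kappa_1) \circ \eta,\, T(\kappa_2)]$; the axioms follow by precomposing with coprojections. But $T(0) = 0$ and $T(\mathbb{C}) \cong \mathbb{C}^2$, so $T$ is not isomorphic to any functor $- \oplus B$.
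\end{example}

\section{Conclusion}

We have derived the equivalence between Frobenius monoids and strong Frobenius monads from the fact that $\theta$ is a unitary homomorphism. The Frobenius law plays no part in constructing or inverting $\theta$. It is carried along with the monoid laws, as any other equation in $m$, $e$, and their daggers would be. Deleting the daggers and the Frobenius law, and reading `invertible' for `unitary', the same proof shows that monoids in any monoidal category are equivalent to monads with invertible strength.

\end{document}
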